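\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{voorb}[lemma]{Example}
\newtheorem{rem}[lemma]{Remark}
\newenvironment{remarkn}{\begin{rem}\rm}{\end{rem}}
\newenvironment{exam}{\begin{voorb}\rm}{\end{voorb}}
\newenvironment{tabel}{\begin{enumerate}\renewcommand{\labelenumi}{\rm\bf\Roman{enumi}.}}{\end{enumerate}}

\newcommand{\Ni}{{\bf N}}
\newcommand{\Ri}{{\bf R}}
\newcommand{\Ci}{{\bf C}}
\newcommand{\Zi}{{\bf Z}}
\newcommand{\ce}{{\cal E}}
\newcommand{\ci}{{\cal I}}
\newcommand{\cb}{{\cal B}}
\newcommand{\one}{{\bf 1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\RRe}{\mathop{\rm Re}}
\newcommand{\IIm}{\mathop{\rm Im}}
\newcommand{\essinf}{\mathop{\rm ess\,inf}}
\newcommand{\esssup}{\mathop{\rm ess\,sup}}
\newcommand{\proof}{\noindent{\bf Proof}\hspace{8pt}}
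\newcommand{\proofof}[1]{\noindent{\bf Proof of #1}\hspace{8pt}}
\newcommand{\eop}{\hfill$\Box$\par\medskip}

\begin{document}

\begin{center}
{\Large\bf Optimal off-diagonal bounds for local Dirichlet forms}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $H$ be the operator of a local Dirichlet form and let $A,B$ be sets at intrinsic
distance $d$. For every real bounded continuous function $f$ we determine the best bound on
the norm of $f(H)\colon L_2(B)\to L_2(A)$ in terms of $d$. It is the error of best uniform
approximation of $k\mapsto f(k^2)$ by entire functions of exponential type $d$, and it cannot be
lowered even for strongly elliptic operators with smooth coefficients.
This gives the optimal Davies--Gaffney estimate for all $d$ and $t$. In particular
\[
|(\varphi_A,e^{-tH}\varphi_B)|\leq
\min\Big\{\frac12,\frac{\sqrt t}{\sqrt\pi\,d}\Big\}\,e^{-d^2(4t)^{-1}}\|\varphi_A\|_2\|\varphi_B\|_2
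\]
and both constants are sharp. On $L_p$, with $1<p<\infty$, we obtain the optimal bound for the
resolvent and a bound for the semigroup with sharp exponent, power and constant.
\end{abstract}

\section{Introduction}\label{S1}

Off-diagonal bounds estimate the heat which passes between two sets in terms of time and
distance alone. Our aim is to find the best estimate of this kind.
We work in the setting of ter Elst, Robinson, Sikora and Zhu \cite{ERSZ}.

Let $X$ be a Hausdorff space with a $\sigma$-finite Borel measure $\mu$, and write $|A|=\mu(A)$.
Let $\ce$ be a Dirichlet form on $L_2(X)$ which is local in the sense of \cite{BH}.
Denote by $H$ its operator, by $S_t=e^{-tH}$ its semigroup and by $P_A$ the operator of
multiplication by $\one_A$. Forms and scalar products are linear in the second variable.
Let $L_{\infty,c}$ be the space of bounded functions which vanish outside a compact set, and
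$D(\ce)_{\rm loc}$ the space of functions which agree on each compact set with an element of $D(\ce)$.
We call $\ce$ {\bf admissible} if $\one\in D(\ce)_{\rm loc}$ and $D(\ce)\cap L_{\infty,c}$ is a core.
Regular strongly local forms are admissible. So are the viscosity forms of degenerate
elliptic operators on $\Ri^n$, by \cite{ERSZ}, Theorem~1.1.

For real $\psi\in D(\ce)_{\rm loc}\cap L_\infty$ and real $\varphi\in D(\ce)\cap L_{\infty,c}$ put
\[
\ci_\psi(\varphi)=\ce(\hat\psi\varphi,\hat\psi)-2^{-1}\ce(\hat\psi^2,\varphi)\;,
\]
where $\hat\psi\in D(\ce)\cap L_\infty$ is real and equals $\psi$ on the support of $\varphi$.
Let $D_0(\ce)$ consist of the $\psi$ with $|\ci_\psi(\varphi)|\leq\|\varphi\|_1$ for all such $\varphi$.
The distance between measurable sets is
\[
d(A\,;B)=\sup_{\psi\in D_0(\ce)}\Big(\essinf_A\psi-\esssup_B\psi\Big)\;.
\]
By a {\bf smooth operator} we mean a real symmetric strongly elliptic operator
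$-\sum\partial_ic_{ij}\partial_j$ on $L_2(\Ri^n)$ with $c_{ij}\in C_b^\infty(\Ri^n)$.
For these operators and open sets $d(A\,;B)$ is the Riemannian distance.

Suppose $\ce$ is admissible and $0<d\leq d(A\,;B)$. Set $r=d\,t^{-1/2}$.
Theorem~1.2 of \cite{ERSZ} states that
\begin{equation}
\|P_AS_tP_B\|_{2\to2}\leq e^{-r^2/4}\;.
\label{eDG}
\end{equation}
Such estimates go back to Gaffney \cite{Gaf} and Davies \cite{Dav}. On manifolds there is also a
well-known version with the extra factor $e^{-\omega t}$ when $H\geq\omega I$ (see \cite{Gri}).
The exponent in (\ref{eDG}) is correct, by the small time asymptotics of Hino and Ram\'{\i}rez \cite{HiR},
Ariyoshi and Hino \cite{AH} and ter Elst, Robinson and Sikora \cite{ERS}.
The bound itself is not optimal. The wave equation method of Cheeger, Gromov and Taylor \cite{CGT} gives
\begin{equation}
\|P_AS_tP_B\|_{2\to2}\leq\pi^{-1/2}\int_r^\infty e^{-s^2/4}\,ds={\rm erfc}(r/2)
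\label{eerfc}
\end{equation}
(see the proof of Theorem~3.4 in \cite{CS}). This is the strongest general estimate known to us.

The optimal bound is a quantity from approximation theory.
Let $\cb_d$ be the space of entire functions of exponential type at most $d$ which are bounded on $\Ri$.
Write $C_b$ for the real bounded continuous functions on $[0,\infty\rangle$ and $C_0$ for those which vanish at
infinity. For $f\in C_b$ define
\[
E_d(f)=\inf_{G\in\cb_d}\;\sup_{k\in\Ri}|f(k^2)-G(k)|\;.
\]
The infimum is unchanged if $G$ is required to be even and real on $\Ri$.

\begin{thm}\label{t1}
Let $f\in C_b$ and $d>0$.
\begin{tabel}
\item If $\ce$ is admissible and $d(A\,;B)\geq d$ then $\|P_Af(H)P_B\|_{2\to2}\leq E_d(f)$.
\item For each $n\in\Ni$ and $\eps>0$ there are a smooth operator $H$ on $\Ri^n$ and open sets $A,B$ with
$d(A\,;B)=d$ such that $\|P_Af(H)P_B\|_{2\to2}\geq E_d(f)-\eps$.
If $f\in C_0$ one can arrange that $A,B$ are bounded and
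\[
|(\one_A,f(H)\one_B)|\geq(E_d(f)-\eps)\,|A|^{1/2}|B|^{1/2}\;.
\]
\end{tabel}
\end{thm}

Statement~I is proved in Section~\ref{S2}. It is the natural form of the argument of \cite{CGT} and we claim
little novelty for it. It remains valid without any topological assumption (Remark~\ref{rAH}).
The main point is Statement~II, which is proved in Section~\ref{S3}.
Thus the Markov property and ellipticity give no improvement on what follows from the finite speed of propagation.
The closest earlier result that we know concerns matrices. Entries of functions of banded matrices are bounded by
errors of polynomial approximation \cite{DMS}, and Montanaro and Shao \cite{MS} showed that Jacobi matrices
attain such errors. We use their idea in Lemma~\ref{ljac} and then construct diffusions from the matrices.

For the semigroup the relevant function is
\[
\Phi(r)=\inf_{G\in\cb_r}\;\sup_{k\in\Ri}|e^{-k^2}-G(k)|\;.
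\]

\begin{thm}\label{t2}
Let $d,t>0$ and $\omega\geq0$. If $\ce$ is admissible, $H\geq\omega I$ and $d(A\,;B)\geq d$ then
\begin{equation}
\|P_AS_tP_B\|_{2\to2}\leq e^{-\omega t}\,\Phi(d\,t^{-1/2})\;.
\label{eopt}
\end{equation}
There is no triple $(d,t,\omega)$ for which the right hand side can be replaced by a smaller number. Moreover
\begin{equation}
\Phi(r)\leq\min\Big\{\frac12,\frac1{\sqrt\pi\,r}\Big\}\,e^{-r^2/4}
\label{eexpl}
\end{equation}
for all $r>0$, and
\begin{equation}
\Phi(r)\sim\frac{e^{-r^2/4}}{\sqrt\pi\,r}\quad(r\to\infty)\;,\qquad
\frac12-\Phi(r)\sim\frac{r^2}4\log\frac1r\quad(r\to0)\;.
\label{easym}
\end{equation}
\end{thm}

In particular (\ref{eerfc}) is too large by a factor which tends to $2$ both as $r\to0$ and as $r\to\infty$.
We do not have a closed formula for $\Phi$. The proof of Theorem~\ref{t2} is completed in Section~\ref{S5}.

The spectral theorem is not available on $L_p$, but a different argument still gives sharp constants.
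For $p\in\langle1,\infty\rangle$ let $q$ be the dual exponent and set $C_p=p^{-1/p}q^{-1/q}$.

\begin{thm}\label{t3}
Let $p\in\langle1,\infty\rangle$, let $d,\lambda,t>0$ and set $r=d\,t^{-1/2}$.
If $\ce$ is admissible and $d(A\,;B)\geq d$ then
\begin{align}
\|P_A\,\lambda(\lambda I+H)^{-1}P_B\|_{p\to p}&\leq C_p\,e^{-2d\sqrt{\lambda/(pq)}}\;,\label{eres}\\
\|P_AS_tP_B\|_{p\to p}&\leq\frac{pq\,C_p}{2\sqrt\pi\,r}\,e^{-r^2/(pq)}\;.\label{esem}
\end{align}
Fix $n$ and take suprema over smooth operators on $\Ri^n$ and sets at distance $d$.
Then equality holds in {\rm(\ref{eres})}, and the ratio of the two sides of {\rm(\ref{esem})} tends to $1$ as $r\to\infty$.
\end{thm}

The exponent $1/(pq)$ is the one produced by Davies' exponential weights on $L_p$.
The prefactors and their sharpness appear to be new. For $p\neq2$ we determine the optimal semigroup bound only
asymptotically. Theorem~\ref{t3} is proved in Section~\ref{S4}.

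\section{$L_2$ upper bounds}\label{S2}

In this section we prove the first part of Theorem~\ref{t1}.
We begin with a version of the known relation between Gaussian decay and finite speed of propagation
(see \cite{Sik} and \cite{CS}, Theorem~3.4).

\begin{lemma}\label{lann}
Let $d>0$ and let $\nu$ be a complex measure on $[0,\infty\rangle$ such that
\[
\limsup_{t\downarrow0}\;t\log\Big|\int e^{-t\lambda}\,d\nu(\lambda)\Big|\leq-d^2/4\;.
\]
Then $\int G(\sqrt\lambda)\,d\nu(\lambda)=0$ for all even $G\in\cb_d$.
\end{lemma}
\proof
Set $u(s)=\int\cos(s\sqrt\lambda)\,d\nu(\lambda)$ and fix $0<d_1<d_2<d$.
There is a $c>0$ with $|\int e^{-t\lambda}d\nu|\leq c\,e^{-d_2^2/(4t)}$ for all $t>0$.
If $\eta=1-d_1^2/d_2^2$ then $a^2t+d_2^2/(4t)\geq\eta a^2t+ad_1$. Hence
\[
\Big|\int_0^\infty e^{-as}u(s)\,ds\Big|
=\Big|a\int_0^\infty e^{-a^2t}\int e^{-t\lambda}\,d\nu(\lambda)\,dt\Big|\leq c\,(\eta a)^{-1}e^{-ad_1}
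\]
for all $a>0$. Since $u$ is bounded it follows that $V(z)=\int_0^{d_1}e^{z(d_1-s)}u(s)\,ds$ is bounded on the positive axis.
But $V$ is entire, of exponential type and bounded on the closed left half-plane.
The Phragm\'en--Lindel\"of theorem in the other two quadrants and Liouville's theorem show that $V$ is constant.
It tends to zero at $-\infty$, so $V=0$. Therefore $u=0$ on $[0,d_1]$, and then on $[0,d]$.

For $\eps\in\langle0,1\rangle$ the function
$G_\eps(k)=G((1-\eps)k)\,(\eps dk/2)^{-2}\sin^2(\eps dk/2)$ is even, integrable and in $\cb_d$.
By the Paley--Wiener theorem $G_\eps(k)=\int_0^dg_\eps(s)\cos(sk)\,ds$ with $g_\eps$ bounded.
So $\int G_\eps(\sqrt\lambda)\,d\nu=\int_0^dg_\eps u=0$. Now let $\eps\to0$ and use dominated convergence.\eop

The case $\omega=0$ of the next proposition is Theorem~\ref{t1}.I.

\begin{prop}\label{pupper}
If $\ce$ is admissible, $H\geq\omega I$ and $d(A\,;B)\geq d>0$ then
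\[
\|P_Af(H-\omega I)P_B\|_{2\to2}\leq E_d(f)
\]
for all $f\in C_b$.
\end{prop}
\proof
Let $\varphi_A\in L_2(A)$ and $\varphi_B\in L_2(B)$ be unit vectors and let $\nu$ be the corresponding spectral measure of $H-\omega I$.
Its total variation is at most $1$. Since $\int e^{-t\lambda}d\nu=e^{\omega t}(\varphi_A,S_t\varphi_B)$
it satisfies the hypothesis of Lemma~\ref{lann}, by (\ref{eDG}). Hence
\[
|(\varphi_A,f(H-\omega I)\varphi_B)|=\Big|\int(f(\lambda)-G(\sqrt\lambda))\,d\nu(\lambda)\Big|\leq\sup_k|f(k^2)-G(k)|
\]
for all even $G\in\cb_d$.\eop

\begin{remarkn}\label{rAH}
Ariyoshi and Hino \cite{AH} define $d(A\,;B)$ for every local Dirichlet form on a $\sigma$-finite measure space,
with measurable nests in place of compact sets. In our normalization they prove that
$t\log(\one_A,S_t\one_B)\to-d(A\,;B)^2/4$ as $t\downarrow0$ if $A$ and $B$ have finite positive measure.
Since $S_t$ preserves positivity, Lemma~\ref{lann} then applies whenever $\varphi_A$ and $\varphi_B$ are bounded and vanish outside
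sets of finite measure. Such functions are dense. So with their distance Proposition~\ref{pupper} and (\ref{eopt})
hold for all local Dirichlet forms.
\end{remarkn}

We also need Bernstein's compactness principle.

\begin{lemma}\label{lcomp}
Suppose $d_j\to d$ and that $G_j\in\cb_{d_j}$ are uniformly bounded on $\Ri$.
Then a subsequence converges locally uniformly to an element of $\cb_d$.
\end{lemma}
\proof
One has $|G_j(z)|\leq e^{d_j|\IIm z|}\sup_{\Ri}|G_j|$ (see \cite{Boas}, Section~6.2). Apply Montel's theorem.\eop

\section{Layered media}\label{S3}

In this section we prove Theorem~\ref{t1}.II. The examples are essentially one-dimensional.

A {\bf weight} is a measurable function $w$ on $\Ri$ which lies between two positive constants.
Let $H_w$ be the operator on $L_2(\Ri\,;w\,dx)$ associated with the form $\int w|\varphi'|^2$ on $W^{1,2}(\Ri)$.
For bounded intervals $I,I'$ and $f\in C_0$ set $|I|_w=\int_Iw$ and
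\[
T_w(f\,;I,I')=|I|_w^{-1/2}|I'|_w^{-1/2}\int_Iw\,f(H_w)\one_{I'}\;.
\]
Then $|T_w(f\,;I,I')|\leq\|f\|_\infty$. The functions $f_z(\lambda)=z^2(z^2+\lambda)^{-1}$, with $z>0$,
span a dense subspace of $C_0$, because a measure is determined by its Stieltjes transform.
Hence it suffices to check convergence statements about $T_w$ on the $f_z$.

First we pass from weights to smooth operators.

\begin{lemma}\label{lsmooth}
Let $w$ be a weight, $I,I'$ bounded open intervals at distance $d>0$, $f\in C_0$ and $n\in\Ni$.
There are smooth operators $H$ on $\Ri^n$ and bounded open sets $A,B$ with $d(A\,;B)=d$ for which
$|A|/|B|$ and $(|A||B|)^{-1/2}(\one_A,f(H)\one_B)$ are arbitrarily close to $|I|_w/|I'|_w$ and $T_w(f\,;I,I')$.
\end{lemma}
\proof
Let $w^{(j)}$ be mollifications of $w$ which converge almost everywhere. They have the same bounds as $w$.
If $u_j=f_z(H_{w^{(j)}})\one_{I'}$ and $u=f_z(H_w)\one_{I'}$ then
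\[
\int w^{(j)}\big((u_j-u)'v'+z^2(u_j-u)v\big)=\int(w-w^{(j)})\big(u'v'+z^2(u-\one_{I'})v\big)
\]
for all $v\in W^{1,2}(\Ri)$. The choice $v=u_j-u$ shows that $u_j\to u$ in $W^{1,2}(\Ri)$.
So $T_{w^{(j)}}(f\,;I,I')\to T_w(f\,;I,I')$ and we may assume $w\in C_b^\infty$.

The substitution $y=\int_0^xw$ transforms $w\,dx$ into $dy$ and $H_w$ into $-\partial_yc\,\partial_y$ with $c=w^2$.
The Riemannian length element is $c^{-1/2}dy=dx$. This settles the case $n=1$.
For $n>1$ add the Laplacian in the other variables and take the products of $I$ and $I'$ with a cube $Q$ in $\Ri^{n-1}$.
The normalized scalar product becomes $\int T_w(f(\cdot+\lambda)\,;I,I')\,d\sigma_Q(\lambda)$,
where $\sigma_Q$ is the spectral measure of the Laplacian for the vector $|Q|^{-1/2}\one_Q$.
By scaling $\sigma_Q$ converges weakly to $\delta_0$ as the cube grows.\eop

We call a weight {\bf $h$-layered} if it has a constant value $w_j$ on each interval
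$I_j=\langle jh,(j+1)h\rangle$, $j\in\Zi$. Let $(e_j)$ be the standard basis of $\ell_2(\Zi)$ and define
\begin{equation}
m_j=w_{j-1}+w_j\;,\quad b_j=\frac{w_j}{\sqrt{m_jm_{j+1}}}\;,\quad
\xi_j=\sqrt{\frac{w_j}{m_j}}\,e_j+\sqrt{\frac{w_j}{m_{j+1}}}\,e_{j+1}\;.
\label{ejac}
\end{equation}
Let $J$ be the Jacobi matrix $Je_j=b_{j-1}e_{j-1}+b_je_{j+1}$.
Then $\|\xi_j\|^2\leq2$. Moreover $\|J\|\leq1$, since
$2b_j|x_jx_{j+1}|\leq w_j(|x_j|^2/m_j+|x_{j+1}|^2/m_{j+1})$. Set $L=2h^{-2}(I-J)\geq0$.
The next lemma uses the standard reduction of an equilateral network to a matrix (see \cite{Bel}).

\begin{lemma}\label{llayer}
If $f\in C_0$ then $T_w(f\,;I_i,I_l)-2^{-1}(\xi_i,f(L)\xi_l)\to0$ as $h\to0$,
uniformly over all $h$-layered weights and all $i\neq l$.
\end{lemma}
\proof
Both terms are bounded by $\|f\|_\infty$, so we may take $f=f_z$.
Set $u=f_z(H_w)\one_{I_l}$, $u_j=u(jh)$ and $C=\cosh zh$. On $I_j$ one has
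\[
u(x)-\delta_{jl}=\frac{(u_j-\delta_{jl})\sinh z((j+1)h-x)+(u_{j+1}-\delta_{jl})\sinh z(x-jh)}{\sinh zh}\;.
\]
Continuity of $wu'$ at $jh$ gives
\[
Cm_ju_j-w_ju_{j+1}-w_{j-1}u_{j-1}=(C-1)\,w_l\,(\delta_{j,l}+\delta_{j,l+1})\;.
\]
Thus the vector $U=\sum m_j^{1/2}u_je_j\in\ell_2(\Zi)$ satisfies $(CI-J)U=(C-1)w_l^{1/2}\xi_l$.
For $i\neq l$
\[
\int_{I_i}wu=z^{-1}\tanh(zh/2)\,w_i(u_i+u_{i+1})=z^{-1}\tanh(zh/2)\,w_i^{1/2}(\xi_i,U)\;.
\]
Therefore, with $z_h^2=2h^{-2}(C-1)$,
\[
T_w(f_z\,;I_i,I_l)=(zh)^{-1}\tanh(zh/2)\,(\xi_i,f_{z_h}(L)\xi_l)\;.
\]
As $h\to0$ the first factor tends to $1/2$ and $f_{z_h}\to f_z$ uniformly.\eop

Next we construct the extremal matrix. The first part of the proof is the idea of \cite{MS}.

\begin{lemma}\label{ljac}
Let $N\geq3$ be odd and let $g\in C[-1,1]$ be real and odd. Let $\Lambda$ be the uniform distance from $g$ to the
polynomials of degree less than $N$. There are $w_0,\ldots,w_{N-1}>0$ and $w_N\geq0$ with the following property.
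Put $w_{-1}=0$, define $b_0,\ldots,b_{N-1}$ by {\rm(\ref{ejac})} and let $K$ be the Jacobi matrix on
the span of $e_0,\ldots,e_N$ with these off-diagonal entries and zero diagonal. Then $\|K\|\leq1$ and
$|(e_0,g(K)e_N)|=\Lambda$.
\end{lemma}
\proof
The best approximation $P$ is unique and hence odd. We claim that there are points $y_0<\ldots<y_N$ in $[-1,1]$,
symmetric about $0$, at which $g-P$ takes the values $\pm\Lambda$ with alternating signs.
This is trivial if $\Lambda=0$. Otherwise Chebyshev's theorem gives $N+1$ alternation points, none equal to $0$.
Take $(N+1)/2$ consecutive ones on the same side of $0$, together with their reflections.

Set $\nu_k=\kappa\prod_{j\neq k}(y_k-y_j)^{-1}$, where $\kappa>0$ is such that $\sum|\nu_k|=1$.
The signs of the $\nu_k$ alternate. By Lagrange interpolation $\sum\nu_kQ(y_k)=0$ if $\deg Q<N$.
Hence $|\sum\nu_kg(y_k)|=\Lambda$.

Let $p_0=1,p_1,\ldots,p_N$ be the orthonormal polynomials, with positive leading coefficients, of the symmetric probability measure
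$\sigma=\sum|\nu_k|\delta_{y_k}$. In this basis multiplication by $y$ on $L_2(\sigma)$ is a Jacobi matrix $K$ with
zero diagonal, off-diagonal entries $b_0,\ldots,b_{N-1}>0$ and $\|K\|\leq1$.
The function $y_k\mapsto{\rm sgn}\,\nu_k$ is a unit vector orthogonal to $p_0,\ldots,p_{N-1}$, so it equals $\pm p_N$.
Therefore $(e_0,g(K)e_N)=\pm\sum\nu_kg(y_k)$.

It remains to find the $w_j$. The zeros of the $p_j$ lie in $\langle y_0,y_N\rangle$, so $\phi_j=p_j(1)>0$.
With $b_{-1}=0$ the three-term recurrence gives $b_{j-1}\phi_{j-1}+b_j\phi_{j+1}=\phi_j$ for $j<N$, and
\[
\phi_N-b_{N-1}\phi_{N-1}=(b_0\cdots b_{N-1})^{-1}\det(I-K)\geq0\;.
\]
Put $w_j=b_j\phi_j\phi_{j+1}$ for $j<N$ and $w_N=\phi_N(\phi_N-b_{N-1}\phi_{N-1})$.
Then $m_j=\phi_j^2$ for $0\leq j\leq N$, and the $b_j$ are given by (\ref{ejac}).\eop

\begin{prop}\label{plower}
Let $f\in C_0$ and $d,\eps>0$. There are a weight $w$ and bounded open intervals $I,I'$ at distance $d$ such that
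$|T_w(f\,;I,I')|\geq E_d(f)-\eps$.
\end{prop}
\proof
Let $N\geq3$ be odd and $h=d/(N-2)$. Then $I_0$ and $I_{N-1}$ are at distance $d$. For $y\in[-1,1]$ set
\[
F_N(y)=f(2h^{-2}(1-y))\;,\qquad g_N(y)=F_N(y)-F_N(-y)\;.
\]
Since $f\in C_0$ the number $\tau_N=\sup_y(1-y)|F_N(y)|$ tends to zero as $N\to\infty$.
Apply Lemma~\ref{ljac} to $g_N$. Let $\Lambda_N$ be the error and $P_N$ the best approximation.

First we show that
\begin{equation}
\liminf_{N\to\infty}\Lambda_N\geq E_d(f)\;.
\label{eliminf}
\end{equation}
The functions $G_N(k)=P_N(\cos hk)$ belong to $\cb_{(N-1)h}$ and are bounded on $\Ri$ by $4\|f\|_\infty$.
Moreover $(N-1)h\to d$ and $g_N(\cos hk)\to f(k^2)$ for each $k$.
Pass to a subsequence which realizes the lower limit and apply Lemma~\ref{lcomp}.
This gives a $G\in\cb_d$ with $|f(k^2)-G(k)|\leq\liminf\Lambda_N$ for all $k$, and (\ref{eliminf}) follows.

Secondly, fix $N$. For $\eta>0$ consider the $h$-layered weight with values
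\[
\ldots,\eta,\eta,w_0,\ldots,w_{N-1},w_N+\eta,\eta^{-1},\eta^{-1},\ldots
\]
where $w_0$ is the value on $I_0$. Its Jacobi matrix has $b_j=1/2$ for $j\leq-2$ and for $j\geq N+2$.
As $\eta\to0$ the other entries converge, and $b_{-1}$ and $b_N$ tend to zero.
So $J$ converges in norm to a direct sum in which $K$ is one summand.
With $\alpha=(w_{N-1}/(w_{N-1}+w_N))^{1/2}$ one also has
\[
\xi_0\to(I+K)e_0\;,\qquad\xi_{N-1}\to(\alpha I+\alpha^{-1}K)e_N\;.
\]
Hence $2^{-1}(\xi_0,f(L)\xi_{N-1})$ converges to
\[
M_N=2^{-1}\big(e_0,(I+K)(\alpha I+\alpha^{-1}K)F_N(K)e_N\big)\;.
\]

Thirdly, we estimate $M_N$. If $y\in[-1,1]$ then
\[
|(1+y)(\alpha+\alpha^{-1}y)-2(\alpha+\alpha^{-1})|=(1-y)(\alpha+\alpha^{-1}(y+2))\leq3(\alpha+\alpha^{-1})(1-y)\;.
\]
Since $K$ has zero diagonal and $N$ is odd, $(e_0,Q(K)e_N)=0$ for each even function $Q$.
So $|(e_0,F_N(K)e_N)|=\Lambda_N/2$. Therefore
\[
|M_N|\geq2^{-1}(\alpha+\alpha^{-1})\max\{\Lambda_N-3\tau_N,0\}\geq\Lambda_N-3\tau_N\;.
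\]
The proposition follows from (\ref{eliminf}) and Lemma~\ref{llayer} by choosing first $N$ large and then $\eta$ small.\eop

\proofof{Theorem~\ref{t1}.II}
For $f\in C_0$ combine Proposition~\ref{plower} and Lemma~\ref{lsmooth}.

Now let $f\in C_b$. For $\eta>0$ define $\kappa_\eta\in C_0$ by $\kappa_\eta(k^2)=(\eta k/2)^{-2}\sin^2(\eta k/2)$.
Then $0\leq\kappa_\eta\leq1$ and $E_\eta(\kappa_\eta)=0$.
Apply the first case to $f\kappa_\eta$ and the distance $d+\eta$. This gives $H$, $A$ and $B$.
Let $B'$ be the open Riemannian $\eta$-neighbourhood of $B$, so that $d(A\,;B')=d$.
Proposition~\ref{pupper} shows that $\kappa_\eta(H)\one_B\in L_2(B')$. Hence
\[
\|P_Af(H)P_{B'}\|_{2\to2}\geq(|A||B|)^{-1/2}|(\one_A,f(H)\kappa_\eta(H)\one_B)|\geq E_{d+\eta}(f\kappa_\eta)-\eps/2\;.
\]
Finally $\kappa_\eta\to1$ pointwise as $\eta\to0$. So $\liminf_{\eta\to0}E_{d+\eta}(f\kappa_\eta)\geq E_d(f)$ by Lemma~\ref{lcomp}.\eop

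\begin{remarkn}
If $w$ is smooth then $H_w$ is the Laplace--Beltrami operator of the complete surface $dx^2+w(x)^2d\theta^2$, restricted to
rotation invariant functions. So the bound $E_d(f)$ is also optimal for complete Riemannian manifolds.
\end{remarkn}

\section{$L_p$ bounds}\label{S4}

In this section we prove Theorem~\ref{t3}. Let $\ce$ be admissible and set
\[
\delta=p^{-1}-q^{-1}\;,\qquad\alpha=1-\delta^2=4/(pq)\;,\qquad\theta_0=\arccos|\delta|\;.
\]
For $|\theta|<\theta_0$ write $c=\cos\theta$ and $s=\sin\theta$.
The bounds are symmetric in $p$ and $q$, and $d(A\,;B)=d(B\,;A)$. By duality it suffices to prove them for $p\geq2$.

We use the following chain rule (\cite{BH}, Theorem~I.5.2.1, and \cite{ERSZ}, Proposition~3.1).
Let $\varphi=(\varphi_1,\varphi_2,\varphi_3)$ be a triple of real functions in $D(\ce)\cap L_\infty$.
There is a positive semidefinite matrix $(\sigma_{ij})$ of finite measures on $\Ri^3$, supported in each
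compact set containing the essential range of $\varphi$, such that
\[
\ce(F\circ\varphi,G\circ\varphi)=\sum_{i,j}\int\overline{\partial_iF}\,\partial_jG\,d\sigma_{ij}
\]
for all $F,G\in C^1(\Ri^3)$ which vanish at $0$. Put $\sigma=\sum\sigma_{ii}$ and write $d\sigma_{ij}=V_i\cdot V_j\,d\sigma$ with
measurable $V_i\colon\Ri^3\to\Ri^3$. With the notation $DF=\sum(\partial_iF)V_i$ the right hand side becomes
$\int\overline{DF}\cdot DG\,d\sigma$.

The case $\chi=1$ of the next lemma is the sector estimate of Liskevich and Perelmuter \cite{LP}.

\begin{lemma}\label{lweight}
Let $p\geq2$, $|\theta|<\theta_0$, $\psi\in D_0(\ce)$ and let $\chi\in C_b^\infty(\Ri)$ with $\chi\geq1$.
If $u\in D(\ce)\cap L_\infty$ then $v=\chi(\psi)|u|^{p-2}u\in D(\ce)$ and
\[
\RRe\big(e^{i\theta}\ce(v,u)\big)\geq-\frac c{p^2(c^2-\delta^2)}\int_X\frac{\chi'(\psi)^2}{\chi(\psi)}\,|u|^p\,d\mu\;.
\]
\end{lemma}
\proof
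First suppose $u\in L_{\infty,c}$. Choose a real $\hat\psi\in D(\ce)\cap L_\infty$ equal to $\psi$ on the support of $u$.
Apply the chain rule to $\varphi=(\RRe u,\IIm u,\hat\psi)$ and write $\zeta=x_1+ix_2$.
If $\Theta\in C^1(\Ri^3)$ is non-negative and vanishes where $\zeta=0$ then
\begin{equation}
\int\Theta\,|V_3|^2\,d\sigma=\int\big(D(x_3\Theta)\cdot Dx_3-2^{-1}D(x_3^2)\cdot D\Theta\big)\,d\sigma
=\ci_\psi(\Theta\circ\varphi)\leq\|\Theta\circ\varphi\|_1\;.
\label{etheta}
\end{equation}
Next $v=F\circ\varphi$, where $F=\chi(x_3)|\zeta|^{p-2}\zeta$ is in $C^1(\Ri^3)$.
At points with $\zeta\neq0$ write $D\zeta=(\zeta/|\zeta|)(\xi+i\eta)$ with real vectors $\xi,\eta$, and set
$W=|\zeta|(\chi'/\chi)V_3$. Then
\[
\overline{DF}\cdot D\zeta=\chi\,|\zeta|^{p-2}\big((p-1)\xi-i\eta+W\big)\cdot(\xi+i\eta)\;.
\]
Hence $\RRe(e^{i\theta}\,\overline{DF}\cdot D\zeta)$ is the product of $\chi|\zeta|^{p-2}$ and
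\[
c(p-1)|\xi|^2-s(p-2)\,\xi\cdot\eta+c|\eta|^2+W\cdot(c\,\xi-s\,\eta)\;.
\]
The $2\times2$ matrix of the quadratic part has determinant
$(p-1)c^2-(p-2)^2s^2/4=p^2(c^2-\delta^2)/4>0$. Completing the square shows that the minimum over $\xi,\eta$ is
$-c\,|W|^2p^{-2}(c^2-\delta^2)^{-1}$.
At points with $\zeta=0$ one has $\overline{DF}\cdot D\zeta\geq0$.
Integrate against $\sigma$ and use (\ref{etheta}) with $\Theta=\chi'(x_3)^2\chi(x_3)^{-1}|\zeta|^p$.
This gives the required inequality.
In addition $|DF|^2\leq M(|D\zeta|^2+|\zeta|^2|V_3|^2)$ on the support of $\sigma$, where $M$ depends only on $p$, $\chi$
and a bound for $\|u\|_\infty$. So $\ce(v)\leq M(\ce(u)+\|u\|_2^2)$, again by (\ref{etheta}).

For general $u$ choose $u_j\in D(\ce)\cap L_{\infty,c}$ with $u_j\to u$ in $D(\ce)$.
Truncation of the real and imaginary parts at the level $\|u\|_\infty$ preserves the convergence in $L_2$ and does not increase their
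energies. So it preserves the convergence in $D(\ce)$, and we may assume that the $u_j$ are uniformly bounded.
Then $u_j\to u$ in $L_p$. The corresponding $v_j$ converge to $v$ in $L_2$ and are bounded in $D(\ce)$.
Hence $v\in D(\ce)$ and $v_j\to v$ weakly in $D(\ce)$. The inequality passes to the limit.\eop

For $\rho>0$ and $|\theta|<\theta_0$ define $\ell=\ell(\theta)=\rho^2c\,(c^2-\delta^2)^{-1}$.

\begin{prop}\label{pres}
Let $p\geq2$ and $d(A\,;B)\geq d>0$. If $\lambda\in\Ci$ and $\RRe(e^{i\theta}\lambda)=\ell$ then
\[
\|P_A(\lambda I+H)^{-1}P_B\|_{p\to p}\leq C_p\,\ell^{-1}e^{-\rho d}\;.
\]
\end{prop}
\proof
Let $H_p$ be the generator on $L_p$. The space $(I+H)^{-1}(L_2\cap L_\infty)$ is a core for $H_p$ and is contained in $D(H)\cap L_\infty$.
So Lemma~\ref{lweight} extends by continuity to all $u\in D(H_p)$, with $\ce(v,u)$ replaced by $(v,H_pu)$.

The choice $\chi=1$ gives $\|(zI+H_p)u\|_p\geq\RRe(e^{i\theta}z)\|u\|_p$.
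The half-plane $\RRe(e^{i\theta}z)>0$ is connected and contains the positive axis, where $zI+H_p$ is invertible.
Hence $zI+H_p$ is invertible on the whole half-plane. By analytic continuation the inverse is consistent with that on $L_2$.

We may assume $|A|,|B|>0$. Let $0<d'<d$ and choose $\psi\in D_0(\ce)$ with $\essinf_A\psi-\esssup_B\psi>d'$.
There is a $\chi\in C_b^\infty(\Ri)$ with $0\leq\chi'\leq p\rho\chi$, which equals $1$ on $\langle-\infty,\esssup_B\psi]$
and $e^{p\rho d'}$ on $[\essinf_A\psi,\infty\rangle$. Then $\chi'(\psi)=0$ almost everywhere on $A\cup B$. Therefore
\[
\RRe\big(e^{i\theta}(v,(\lambda I+H_p)u)\big)\geq\ell\int_{A\cup B}\chi(\psi)|u|^p\,d\mu
=\ell\big(e^{p\rho d'}\|P_Au\|_p^p+\|P_Bu\|_p^p\big)\;.
\]
Take $u=(\lambda I+H_p)^{-1}\varphi$ with $\varphi\in L_p(B)$ and $\|\varphi\|_p=\ell$, and put $y=\|P_Bu\|_p$.
The left hand side is at most $\ell\,y^{p-1}$ by H\"older's inequality. So
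\[
e^{p\rho d'}\|P_Au\|_p^p\leq y^{p-1}-y^p\leq p^{-1}q^{1-p}=C_p^p\;.
\]
Now let $d'\to d$.\eop

\proofof{(\ref{eres}) and (\ref{esem})}
The bound (\ref{eres}) is the case $\theta=0$, $\rho=(\alpha\lambda)^{1/2}$ of Proposition~\ref{pres}.

Replacing $\ce$ by $t\ce$ multiplies distances by $t^{-1/2}$. So in (\ref{esem}) we may take $t=1$ and $d=r$.
Let $x>0$ and $\rho=x\sqrt\alpha$. We integrate along the envelope $\Gamma$ of the lines in Proposition~\ref{pres}. It is given by
\[
\lambda(\theta)=e^{-i\theta}\big(\ell(\theta)-i\ell'(\theta)\big)\;,\qquad|\theta|<\theta_0\;.
\]
Thus $\RRe(e^{i\theta}\lambda)=\ell$ and $\lambda'=-ie^{-i\theta}(\ell+\ell'')$.
Put $T=\tan\theta$ and $\tau=\delta^2T^2/\alpha\in[0,1\rangle$. Since $c^2-\delta^2=\alpha c^2(1-\tau)$ one finds
\[
\ell=\frac{x^2}{c(1-\tau)}\;,\qquad\ell'=\frac{x^2T(1+\delta^2+\alpha\tau)}{c\,\alpha(1-\tau)^2}\;.
\]
Hence
\[
\RRe\lambda=c\ell-s\ell'=x^2-y^2\qquad\mbox{with}\qquad y=\frac{xT\sqrt{1+\tau}}{\sqrt\alpha\,(1-\tau)}\;.
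\]
The map $\theta\mapsto y$ is an increasing bijection onto $\Ri$, and $\tau\leq y^2/x^2$.
Differentiation of $\RRe\lambda$ gives $s(\ell+\ell'')=2yy'$. Therefore
\[
\ell^{-1}|\lambda'|=2yy'(s\ell)^{-1}=2\rho^{-1}\sqrt{1+\tau}\;y'\;.
\]
The curve meets the real axis only at $x^2$, because $\IIm\lambda=-s\ell-c\ell'$.
On the curve $|\lambda|=O(1+y^2)$ and $|\lambda+b|\geq\ell$ for all $b\geq0$.
So Cauchy's formula and the spectral theorem give $S_1=(2\pi i)^{-1}\int_\Gamma e^\lambda(\lambda I+H)^{-1}d\lambda$,
with $\Gamma$ oriented upwards. By Proposition~\ref{pres} and Jensen's inequality
\[
\|P_AS_1P_B\|_{p\to p}\leq\frac{C_p}{\pi\rho}\,e^{x^2-\rho r}\int_\Ri e^{-y^2}\sqrt{1+y^2/x^2}\,dy
\leq\frac{C_p}{\sqrt{\pi\alpha}}\,\frac{e^{x^2-xR}}x\,\Big(1+\frac1{2x^2}\Big)^{1/2}
\]
where $R=r\sqrt\alpha$. Finally choose $x>0$ such that $x=R/2+1/(2x)$. Then
\[
x^2-xR=-\frac{R^2}4+\frac1{4x^2}\;,\qquad\Big(1+\frac1{2x^2}\Big)^{1/2}\leq e^{1/(4x^2)}\;,\qquad
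\frac R{2x}=1-\frac1{2x^2}\leq e^{-1/(2x^2)}\;.
\]
So the norm is at most $2C_p(\pi\alpha)^{-1/2}R^{-1}e^{-R^2/4}$, which is (\ref{esem}).\eop

The constants are realized by a diffusion with constant drift and a point mass at each end.
From now on $p\in\langle1,\infty\rangle$ is arbitrary.

\begin{exam}\label{xsticky}
Let $z_0>0$ and set $\gamma=-\delta z_0$, $a=q/(2z_0)$ and $b=p/(2z_0)$. On $X=[0,d]$ take
\[
\mu=e^{2\gamma x}dx+a\,\delta_0+b\,e^{2\gamma d}\,\delta_d\;,\qquad
\ce(\varphi)=\int_0^de^{2\gamma x}|\varphi'|^2\,dx\;,\qquad D(\ce)=W^{1,2}(0,d)\;.
\]
The form is admissible and the sets $A=\{0\}$ and $B=\{d\}$ are at distance $d$. For any operator $T$ one has
\begin{equation}
\|P_ATP_B\|_{p\to p}=(|A|/|B|)^{1/p}|(T\one_B)(0)|=|A|^{-1/q}|B|^{-1/p}|(\one_A,T\one_B)|\;.
\label{eone}
\end{equation}
The function $u=(\lambda I+H)^{-1}\one_B$ is the solution of
\begin{equation}
u''+2\gamma u'=\lambda u\;,\qquad u'(0)=a\lambda u(0)\;,\qquad u'(d)+b\lambda u(d)=b\;.
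\label{ebvp}
\end{equation}
Write $\lambda=z^2-\gamma^2$. Then $u$ is a combination of $e^{(\pm z-\gamma)x}$ and one computes
\[
(|A|/|B|)^{1/p}\,u(0)=\frac{2z\,a^{1/p}b^{1/q}\,e^{-\delta\gamma d}}{\lambda\,(M_+e^{zd}-M_-e^{-zd})}\;,\qquad
M_\pm=(1\pm a(z\mp\gamma))(1\pm b(z\pm\gamma))\;.
\]
Here $2z_0a^{1/p}b^{1/q}=pq\,C_p$. If $z=z_0(1+i\eta)$ with $\eta\in\Ri$ then
$M_+=pq(1+i\eta/2)^2$ and $M_-=-pq\,\eta^2/4$.

First take $z=z_0$, i.e., $\lambda=\alpha z_0^2$. Then $M_-=0$ and
\[
\|P_A\,\lambda(\lambda I+H)^{-1}P_B\|_{p\to p}=C_p\,e^{-\alpha z_0d}\;.
\]
Since $z_0$ is arbitrary, equality is attained in (\ref{eres}) for each $\lambda>0$.

Secondly take $t=1$, $d=r$ and $z_0=r/2$. The line $z=z_0+iy$ corresponds to a parabola in the $\lambda$-plane which encloses
$\langle-\infty,0]$. On this line $\lambda-zr-\delta\gamma r=-r^2/(pq)-y^2$. So Cauchy's formula gives, with $\eta=2y/r$,
\[
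\|P_AS_1P_B\|_{p\to p}=\frac{2C_p}{\pi r}\,e^{-r^2/(pq)}\,\bigg|\int_\Ri
\frac{e^{-y^2}(1+i\eta)^2\,dy}{((1+i\eta)^2-\delta^2)\,(1+i\eta/2)^2\,(1-e^{-2zr}M_-/M_+)}\bigg|\;.
\]
Since $|M_-|\leq|M_+|$ the integrand is bounded by $\alpha^{-1}(1-e^{-r^2})^{-1}e^{-y^2}$.
By dominated convergence the integral tends to $\sqrt\pi/\alpha$ as $r\to\infty$.
Hence the ratio of the two sides of (\ref{esem}) tends to $1$.
\end{exam}

\proofof{Theorem~\ref{t3}}
It remains to approximate Example~\ref{xsticky} by smooth operators.
Let $I=\langle-\eps,0\rangle$ and $I'=\langle d,d+\eps\rangle$.
Let $w$ be the weight equal to $a/\eps$ on $I$, to $e^{2\gamma x}$ on $[0,d]$, to $be^{2\gamma d}/\eps$ on $I'$ and to $\eps$ elsewhere.
Then $|I|_w=|A|$ and $|I'|_w=|B|$.

Fix $\lambda>0$ and set $u_\eps=(\lambda I+H_w)^{-1}\one_{I'}$, so that $0\leq u_\eps\leq\lambda^{-1}$.
On each of the two outer half-lines $u_\eps$ is a multiple of $e^{-\sqrt\lambda|x|}$.
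Hence the continuous function $wu_\eps'$ is $O(\eps)$ at $-\eps$ and at $d+\eps$.
Now integrate $(wu_\eps')'=w(\lambda u_\eps-\one_{I'})$ over $I$ and $I'$.
This shows that $u_\eps'=O(\eps)$ on these intervals, and that on $[0,d]$ the function $u_\eps$ satisfies (\ref{ebvp}) with errors $O(\eps)$
in the two boundary conditions. Since (\ref{ebvp}) is uniquely solvable, $u_\eps(0)\to u(0)$. Therefore
\[
\lim_{\eps\to0}T_w(f\,;I,I')=(|A||B|)^{-1/2}(\one_A,f(H)\one_B)
\]
for $f=f_{\sqrt\lambda}$, and then for all $f\in C_0$. The last expression in (\ref{eone}) is a lower bound for
$\|P_ATP_B\|_{p\to p}$ on any measure space. So Lemma~\ref{lsmooth} completes the proof.\eop

\section{The Gaussian profile}\label{S5}

In this section we prove Theorem~\ref{t2}. The behaviour of $\Phi$ for large $r$ will follow from Theorem~\ref{t3}.
For small $r$ we use the next lemma. Its upper bound comes from a majorant of the kind used in the
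Beurling--Selberg problem (see \cite{CLV}). Functions of the form $\cos(d\sqrt{H-\beta I})$ were used by
Friedman and Tillich \cite{FT} to estimate eigenvalues by distances.

\begin{lemma}\label{lsmall}
If $r,\beta>0$ then
\[
\frac{1-e^{-\beta}\cosh(r\sqrt\beta)}{1+\cosh(r\sqrt\beta)}\leq\Phi(r)\leq
\frac12\max\Big\{\frac1{\cosh^2(r\sqrt\beta/2)},\,1-e^{-\beta}\Big\}\;.
\]
\end{lemma}
\proof
Let $G\in\cb_r$ be even and real on $\Ri$, and set $E=\sup_k|e^{-k^2}-G(k)|$.
Then $G_1(k)=G(\sqrt{k^2+\beta})$ defines an element of $\cb_r$ which is real and bounded by $E+e^{-\beta}$ on $\Ri$.
For such functions the Duffin--Schaeffer inequality (\cite{Boas}, Section~6.2) states that
$|G_1(iy)|\leq\cosh(ry)\sup_\Ri|G_1|$. Hence
\[
1-E\leq G(0)=G_1(i\sqrt\beta)\leq(E+e^{-\beta})\cosh(r\sqrt\beta)\;.
\]
This proves the lower bound.

Next consider the entire function
\[
Q(\lambda)=\cos^2\Big(\frac r2\sqrt{\lambda-\beta}\Big)=\prod_{j\geq1}\Big(1-\frac{\lambda-\beta}{\lambda_j}\Big)^2\;,\qquad
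\lambda_j=\frac{(2j-1)^2\pi^2}{r^2}\;.
\]
Let $\sigma_0$ be the law of a sum of independent exponential variables with rates $\lambda_1,\lambda_1,\lambda_2,\lambda_2,\ldots$
and set $d\sigma(s)=e^{-\beta s}d\sigma_0(s)$. Then $Q(\lambda)^{-1}=\int e^{\lambda s}d\sigma(s)$ for $\RRe\lambda\leq0$.
In particular $\sigma$ has mass $Q(0)^{-1}=\cosh^{-2}(r\sqrt\beta/2)\leq1$. Define entire functions by
\[
R(\lambda)=Q(\lambda)\int_{[0,1]}\big(1-e^{-\lambda(1-s)}\big)\,d\sigma(s)\;,\qquad U(\lambda)=e^{-\lambda}+R(\lambda)\;.
\]
If $\RRe\lambda\geq0$ then $|U|\leq1+2|Q|$. If $\RRe\lambda\leq0$ then
\[
U(\lambda)=Q(\lambda)\Big(\sigma([0,1])+\int_{\langle1,\infty\rangle}e^{\lambda(s-1)}\,d\sigma(s)\Big)
\]
and so $|U|\leq|Q|$. Hence $k\mapsto U(k^2)$ belongs to $\cb_r$.

For $\lambda\geq\beta$ one has $0\leq Q(\lambda)\leq1$ and $0\leq R(\lambda)\leq Q(0)^{-1}$.
For $\lambda\in[0,\beta]$ one has $0\leq Q(\lambda)\leq Q(0)$ and $0\leq R(\lambda)\leq1-e^{-\beta}$.
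So if $M$ is the maximum in the statement then $|e^{-k^2}-(U(k^2)-M/2)|\leq M/2$ for all $k\in\Ri$.\eop

\proofof{Theorem~\ref{t2}}
If $f(\lambda)=e^{-t\lambda}$ then $E_d(f)=\Phi(d\,t^{-1/2})$ by scaling. So (\ref{eopt}) follows from Proposition~\ref{pupper}.
For $\omega=0$ it is optimal by Theorem~\ref{t1}.II.
For $\omega>0$ take the examples with $n=1$ and add the Dirichlet Laplacian on $Y=\langle0,\pi/\sqrt\omega\rangle$ in a second variable.
The form on $\Ri\times Y$ is regular and strongly local, and its operator is bounded below by $\omega$.
The sets $A\times Y$ and $B\times Y$ are at distance $d$ and the norm of the block is multiplied by $e^{-\omega t}$.
So (\ref{eopt}) is optimal in this case as well.

By Theorem~\ref{t1}, $\Phi(r)$ is the supremum of $\|P_AS_1P_B\|_{2\to2}$ over smooth operators and sets at distance $r$.
Hence Theorem~\ref{t3} with $p=2$ gives $\Phi(r)\leq(\sqrt\pi\,r)^{-1}e^{-r^2/4}$ and the first relation in (\ref{easym}).
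This also proves (\ref{eexpl}) for $r^2\geq4/\pi$.

If $r^2\leq4/\pi$ apply Lemma~\ref{lsmall} with $\beta=6/5$. Then $1-e^{-\beta}<0.7<e^{-1/\pi}\leq e^{-r^2/4}$.
Since $\log\cosh y\geq y^2/2-y^4/12$ one also has
\[
2\log\cosh(r\sqrt\beta/2)\geq\frac{r^2}4\cdot\frac65\Big(1-\frac{r^2}{20}\Big)\geq\frac{r^2}4\;.
\]
So $\Phi(r)\leq2^{-1}e^{-r^2/4}$ and (\ref{eexpl}) holds for all $r>0$.

Finally let $r\to0$. The lower bound of Lemma~\ref{lsmall} with $e^{-\beta}=r^2$ and the upper bound with
$e^{-\beta}=r^2\log(1/r)$ both equal $\frac12-(\frac14+o(1))\,r^2\log(1/r)$.
This is the second relation in (\ref{easym}).\eop

\end{document}
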